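\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\polylog}{polylog}

\title{Geometric Matching without Dynamic Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $n$ points with real supplies and $n$ ranges with real demands be
  given, together with a cover of their incidence graph by complete
  bipartite graphs of total size~$\sigma$. Cabello, Cheng, Cheong and
  Knauer proved that a maximum many-to-many matching can be found in
  $O(n\sigma\log\sigma)$ time, using blocking flows and two kinds of
  link-cut trees. We give a short proof from first principles. Our
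  algorithm, a version of Orlin's scaling method without costs, performs
  $O(n\log n)$ graph searches and uses only arrays and lists.

  For congruent disks in the plane, combining the same algorithm with a
  known range searching structure reduces the running time from
  $O(n^{7/3}\log^2 n)$ to $O(n^2\log^2 n)$.
\end{abstract}

\section{Introduction}

Shipping a commodity from providers to consumers along permitted routes
is one of the oldest applications of network flows. When the routes are
determined by geometry, for instance by the reach of a base station,
there may be quadratically many of them, but they often have a much
shorter description. One would like an algorithm that works directly
with this description.

\paragraph*{Geometric matching problems.}

Let $P$ be a set of points and $R$ a set of ranges, each of size at
most~$n$. The \emph{incidence graph} $I(P,R)$ has an edge $pr$ whenever
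the point~$p$ lies in the range~$r$. We are given a \emph{supply}
$s_p>0$ for every point and a \emph{demand} $d_r>0$ for every range. A
(many-to-many) \emph{matching} puts non-negative amounts on the edges,
with a total of at most $s_p$ at each point~$p$ and at most $d_r$ at
each range~$r$. Its \emph{value} is the sum of the amounts, and its
\emph{size} is the number of positive amounts, which are the only ones
reported. We look for a matching of maximum value.

Cabello, Cheng, Cheong and Knauer~\cite{CCCK} study this problem when
$I(P,R)$ is given by a compact representation of size~$\sigma$; see
Section~\ref{sec:compact}. For integral data, one call to the
maximum-flow algorithm of Chen et al.~\cite{Chen} suffices. Their
general theorem~\cite[Theorem~24]{CCCK} allows arbitrary real supplies
and demands, and gives a running time of $O(n\sigma\log\sigma)$ on the
real RAM. They prove it by running Dinitz' algorithm on implicitly
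stored level graphs, with blocking flows computed by the method of
Sleator and Tarjan~\cite{ST}. After each phase they prune the flow to a
forest. This requires a new proof of the bound on the number of phases,
and a new data structure, the red-blue link-cut tree.

\paragraph*{A simpler algorithm.}

We prove the same theorem with no level graphs, blocking flows, pruning
or dynamic trees, and without quoting any result on flows. We augment
along one path at a time, by an amount~$\Delta$ that decreases from
phase to phase. Supplies and demands may be overshot, and this is
repaired once, at the end. There are $O(n\log n)$ augmentations. Each
path is found by a search that takes $O(\sigma)$ time and never creates
a cycle of flow-carrying edges, so there is nothing to prune.

Since the graph is accessed only through this search, we can also use
range searching in place of the compact representation. For real
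supplies and demands in the plane this has the following consequences:
\begin{itemize}
\item For congruent disks, a maximum matching can be found in
  $O(n^2\log^2 n)$ time. The bound in~\cite{CCCK} is
  $O(n^{7/3}\log^2 n)$.
\item The Euclidean bottleneck value of two weighted point sets can be
  found in $O(n^2\log^3 n)$ time. The bound in~\cite{CCCK} is
  $O(n^{7/3}\log^3 n)$.
\end{itemize}

\paragraph*{Earlier flow algorithms.}

The closest earlier work is Orlin's algorithm for uncapacitated
minimum-cost flow~\cite{Orlin}, also known as enhanced capacity
scaling~\cite[Chapter~10]{AMO}, which performs $O(n\log n)$
shortest-path computations. We take from it the heavy (``abundant'')
edges, the collection of excess at a root of each heavy component, the
jump in~$\Delta$, and the charging argument of Lemma~\ref{lem:total}.
Keeping the flow on a forest by exploring flow-carrying edges first is
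also a known device; compare the geometric implementations of Orlin's
algorithm, which solve the planar transportation problem in
$O(n^2\polylog n)$ time~\cite{AFPVX,ACX}.

Orlin's method works with a balanced, strongly connected instance. To
apply it to maximum matching one adds artificial edges with costs, and
then has to maintain potentials and shortest paths. Our contribution is
a form of the method that needs none of this. We leave excess where it
is if it cannot be routed, bound the length of a phase by looking at a
single cut (Lemma~\ref{lem:phase}), and read off the matching from the
final cut (Lemma~\ref{lem:stop}).

The theorem can also be derived from older results on unbalanced
bipartite networks~\cite{GMF,AOST}; we spell this out at the end of
Section~\ref{sec:integral}. That derivation avoids the pruning, but it
leaves the main work to dynamic trees. For large~$\sigma$, the
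$n^{\omega+o(1)}$-time algorithm of Dadush, Orlin, Sidford and
V\'egh~\cite{DOSV} is faster, where $\omega$ is the exponent of matrix
multiplication. It relies on fast matrix multiplication and on
almost-linear-time flow algorithms.

\paragraph*{Roadmap.}

Section~\ref{sec:compact} fixes the notation.
Section~\ref{sec:real} contains the whole proof of the theorem, and
Section~\ref{sec:disks} treats disks. For completeness,
Section~\ref{sec:integral} discusses the integral case, and
Section~\ref{sec:conclusions} closes with two questions.

\section{Compact representations and flows}
\label{sec:compact}

A \emph{compact representation} of $I(P,R)$ is a family of pairs
$(P_i,R_i)$ of non-empty sets $P_i\subseteq P$ and $R_i\subseteq R$ such
that $\bigcup_i P_i\times R_i$ is the edge set of~$I(P,R)$. The products
may overlap. Its \emph{size} is $\sigma=\sum_i(|P_i|+|R_i|)$. We discard
isolated vertices, assume that some edge exists, and write $V=P\sqcup R$
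and $N=|V|$. Thus $N\le\min\{2n,\sigma\}$.

By a \emph{flow} we mean any non-negative function~$f$ on the edges
of~$I(P,R)$. It need not respect the supplies or the demands. The
\emph{load} $f(v)$ of a vertex~$v$ is the total flow on its edges. For
$p\in P$ and $r\in R$ we define the \emph{balance}~$b$ and the
\emph{excess}~$e$ by
\[
  b(p)=s_p,\qquad b(r)=-d_r,\qquad e(p)=s_p-f(p),\qquad e(r)=f(r)-d_r .
\]
Summing over a set $C\subseteq V$ gives
\begin{equation}
  \label{eq:sum}
  e(C)~=~b(C)~+\sum_{pr:\;p\notin C,\;r\in C}f(pr)
  ~-\sum_{pr:\;p\in C,\;r\notin C}f(pr).
\end{equation}

The \emph{support} $H(f)$ is the graph on~$V$ formed by the edges with
positive flow. The \emph{residual graph} $G(f)$ has an arc $p\to r$ for
every edge $pr$ of~$I(P,R)$, and an arc $r\to p$ for every edge $pr$
of~$H(f)$. A set $S\subseteq V$ is \emph{closed} if no arc of $G(f)$
leaves it. In that case no edge of $I(P,R)$ joins $P\cap S$ to
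$R\setminus S$, and no edge of $H(f)$ joins $S$ to $V\setminus S$.

To \emph{send} an amount $\alpha\in\Reals$ along a simple path from $u$
to~$v$, we add $\alpha$ on the edges traversed from $P$ to~$R$ and
subtract $\alpha$ on the other edges of the path. This subtracts
$\alpha$ from $e(u)$, adds $\alpha$ to $e(v)$, and changes no other
excess.

\section{Matching with real supplies and demands}
\label{sec:real}

The support of our flow will always be a forest. We store only this
forest and its flow values, so traversing it or rebuilding it after a
change takes $O(N)$ time.

\subsection{Recovering a maximum matching}

We begin with the stopping condition.

\begin{lemma}
  \label{lem:stop}
  Let $f$ be a flow such that $H(f)$ is a forest and $G(f)$ has no path
  from a vertex of positive excess to a vertex of negative excess. Then
  we can turn $f$ into a maximum matching of size less than~$N$ in
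  $O(\sigma)$ time.
\end{lemma}
\begin{proof}
  Let $S$ be the set of vertices reachable from those of positive
  excess. A graph search finds $S$ in $O(\sigma)$ time, as it needs to
  scan $R_i$ only when it first visits a point of~$P_i$. Put
  $W=(P\setminus S)\cup(R\cap S)$. Since $S$ is closed, every edge of
  $I(P,R)$ has an endpoint in~$W$, and every edge of $H(f)$ has exactly
  one. The first fact shows that no matching has value above
  $\sum_{w\in W}|b(w)|$.

  We have $e\ge0$ on~$S$ and $e\le0$ outside~$S$. This says that
  $f(v)\ge|b(v)|$ for $v\in W$ and $f(v)\le|b(v)|$ for $v\notin W$. For
  each $w\in W$, decrease the flow on its edges until its load
  is~$|b(w)|$. No other vertex of $W$ is affected, so the result is a
  matching of value $\sum_{w\in W}|b(w)|$.
\end{proof}

\subsection{Finding an augmenting path}

\begin{lemma}
  \label{lem:search}
  Let $H(f)$ be a forest and let $A,B\subseteq V$ be disjoint. In
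  $O(\sigma)$ time we can decide whether $G(f)$ has a path from $A$
  to~$B$ and, if so, find a simple one whose edges form a forest
  together with~$H(f)$.
\end{lemma}
\begin{proof}
  We mark whole trees of $H(f)$ at a time, starting with the trees that
  meet~$A$. Each marked point~$p$ is processed once, by scanning every
  set $R_i$ with $p\in P_i$ that has not been scanned before. When the
  scan meets an unmarked range~$r$, we mark its tree and \emph{record}
  the edge~$pr$. With a list of the indices $\{i\mid p\in P_i\}$ for
  each~$p$, this takes $O(\sigma)$ time in total.

  The final marked set is closed and contains~$A$, so if it misses~$B$
  there is no path. Otherwise, let $v\in B$ be marked. Each recorded
  edge attaches a new tree to an earlier one. Hence $H(f)$ and the
  recorded edges form a forest, in which the component of~$v$ contains
  exactly one of the initial trees. Take the path in this forest from a
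  vertex of $A$ in that tree to~$v$. It traverses recorded edges from
  $P$ to~$R$, and edges of $H(f)$ are residual in both directions, so it
  is a path of~$G(f)$.
\end{proof}

\subsection{The scaling algorithm}

We start with $f=0$ and $\Delta=\max_{v}|b(v)|$, and work in phases. The
following terms refer to the values at the \emph{start} of a phase, and
stay fixed during that phase. An edge is \emph{heavy} if its flow is at
least $6N\Delta$, and \emph{light} otherwise. The \emph{clusters} are
the vertex sets of the components of the graph on~$V$ formed by the
heavy edges. A vertex~$v$ is \emph{critical} if
$\Delta/2<|e(v)|\le\Delta$. A phase has three steps.
\begin{enumerate}
\item In each cluster, choose a vertex maximizing $|e|$ as the
  \emph{root}. Every other vertex~$u$ of the cluster with
  $0<|e(u)|\le\Delta$ sends $e(u)$ to the root along heavy edges. We
  call this a \emph{transfer}.
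\item While $G(f)$ has a path from a vertex with $e>\Delta/2$ to a
  vertex with $e<-\Delta/2$, find one using Lemma~\ref{lem:search} and
  send $\Delta$ along it. We call this an \emph{augmentation}.
\item Let $\delta$ be the largest of the values $|e(v)|$ that lie in
  $(0,\Delta/2]$. If there is none, stop. If $\delta\le\Delta/(6N)$, set
  $\Delta:=\delta$. Otherwise, halve $\Delta$ until $\Delta<2\delta$.
\end{enumerate}

We claim that the following invariants hold at the start of every phase.
They clearly hold for the first one.
\begin{itemize}
\item[(a)] We have $f\ge0$, and $H(f)$ is a forest.
\item[(b)] The flow on every light edge is an integer multiple
  of~$2\Delta$.
\item[(c)] There is no path in $G(f)$ from a vertex with $e>\Delta$ to a
  vertex with $e<-\Delta$.
\item[(d)] Some vertex is critical.
\end{itemize}

\begin{lemma}
  \label{lem:phase}
  Consider a phase that starts with (a)--(d), has $c$ critical vertices,
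  and makes $t$ transfers. It makes at most $c+t$ augmentations and
  preserves~(a). If another phase follows, then that phase starts with
  (a)--(d), and all heavy edges remain heavy.
\end{lemma}
\begin{proof}
  Consider the first $3N+1$ operations (transfers and augmentations) of
  the phase, or all of them if there are fewer. Each changes the flow on
  an edge by at most~$\Delta$, so before each of them every heavy edge
  carries at least $3N\Delta$. Light edges are changed only by
  augmentations, and so carry multiples of~$\Delta$. Thus every edge of
  the support carries at least~$\Delta$, and the operation keeps
  $f\ge0$. The support remains a forest by Lemma~\ref{lem:search}. We
  show that at most $c+t$ of these operations are augmentations. Since
  $c+2t\le3N$, it follows that the phase has no further operations.

  Let $S$ be the set of vertices reachable, at the start of the phase,
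  from those with $e>\Delta$. At that moment $S$ is closed, $e\le\Delta$
  outside~$S$, and $e\ge-\Delta$ on~$S$ by~(c). By~\eqref{eq:sum} we
  have $e(S)=b(S)$ at that moment, and $e(S)\ge b(S)$ later, because no
  edge joins $P\cap S$ to $R\setminus S$. Transfers do not change
  $e(S)$, as no heavy edge joins $S$ to $V\setminus S$. So at least as
  many augmentations end in~$S$ as start in~$S$. The number of
  augmentations is therefore at most the number that start outside~$S$
  plus the number that end in~$S$.

  Let $k_v$ be the number of transfers received by~$v$, plus one if $v$
  is critical. After Step~1,
  \[
    e(v)\le(k_v+\tfrac12)\Delta\quad\text{for }v\notin S,
    \qquad
    e(v)\ge-(k_v+\tfrac12)\Delta\quad\text{for }v\in S.
  \]
  An augmentation leaves its first vertex with $e>-\Delta/2$ and its
  last vertex with $e<\Delta/2$, so no vertex plays both roles in one
  phase. Hence at most $k_v$ augmentations start at a vertex
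  $v\notin S$, and at most $k_v$ end at a vertex $v\in S$. The bound
  follows from $\sum_v k_v=c+t$.

  Now suppose that Step~3 produces a new value~$\Delta'$. In both cases
  $\Delta'/2<\delta\le\Delta'\le\Delta/2$, which gives~(d). By the
  choice of~$\delta$, a vertex with $|e|>\Delta'$ has $|e|>\Delta/2$, so
  (c) holds because Step~2 has ended. Every heavy edge still carries at
  least $3N\Delta\ge6N\Delta'$ and remains heavy. An edge that is light
  in the next phase was therefore light in this one, and carries a
  multiple of~$\Delta$. If $\Delta'$ was obtained by halving, this is a
  multiple of~$2\Delta'$. Otherwise it is less than
  $6N\Delta'\le\Delta$, and so it is zero. This proves~(b).
\end{proof}

\subsection{Counting the augmentations}

\begin{lemma}
  \label{lem:total}
  In total there are at most $N$ transfers, and $O(N\log N)$ phases and
  augmentations.
\end{lemma}
\begin{proof}
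  A vertex that sends a transfer has excess zero from then on. Indeed,
  it cannot be an end of an augmentation, and it becomes a root only if
  all excesses in its cluster are zero, in which case it receives
  nothing. So there are at most $N$ transfers. By (d) and
  Lemma~\ref{lem:phase}, it remains to show that there are $O(N\log N)$
  pairs consisting of a phase and a vertex~$v$ that is critical in it.

  In at most $2N$ pairs, $v$ sends or receives a transfer in that phase.
  Consider any other pair, at the start of its phase, and let $C$ be the
  cluster of~$v$. Since $v$ sends no transfer, it is the root. The other
  vertices of $C$ then have $|e|\le\Delta$, and as they send no transfer
  either, their excess is zero. Thus $e(C)=e(v)$.

  The edges joining $C$ to $V\setminus C$ are light, and at most $N-1$
  of them carry flow. By \eqref{eq:sum} and~(b), the difference
  $b(C)-e(v)$ is a multiple of $2\Delta$ of absolute value at most
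  $6N(N-1)\Delta$. Adding a multiple of $2\Delta$ to a number in
  $[-\Delta,\Delta]$ cannot decrease its absolute value, so
  \[
    \Delta/2~<~|e(v)|~\le~|b(C)|~\le~6N^2\Delta .
  \]
  The number $b(C)$ depends only on the set~$C$, while $\Delta$ at least
  halves from one phase to the next. Each set $C$ therefore accounts for
  $O(\log N)$ pairs. Finally, heavy edges remain heavy, so clusters can
  only merge, and at most $2N-1$ different sets are ever clusters.
\end{proof}

\subsection{The running time}

\begin{theorem}
  \label{thm:main}
  Given at most $n$ points with positive real supplies, at most $n$
  ranges with positive real demands, and a compact representation of
  size~$\sigma$ of their incidence graph, a maximum matching can be
  computed deterministically in $O(n\sigma\log\sigma)$ time on the real
  RAM. The matching has size less than~$2n$.
\end{theorem}
\begin{proof}
  The algorithm stops by Lemma~\ref{lem:total}. At that point Step~2 has
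  ended and every non-zero excess has absolute value above~$\Delta/2$,
  so Lemma~\ref{lem:stop} yields a maximum matching.

  Each transfer takes $O(N)$ time and each augmentation takes
  $O(\sigma)$ time. In addition, a phase spends $O(N)$ time finding the
  clusters, the roots and~$\delta$, makes one unsuccessful search, and
  halves $\Delta$ at most $O(\log N)$ times. By Lemma~\ref{lem:total},
  the total time is $O(n+N\sigma\log N)$, including the removal of
  isolated vertices. The theorem follows from
  $N\le\min\{2n,\sigma\}$.
\end{proof}

The consequences listed in~\cite[Section~4.5]{CCCK} follow as before.
For example, axis-parallel boxes in~$\Reals^d$, for fixed~$d$, have
$\sigma=O(n\log^d n)$, which gives a running time of
$O(n^2\log^{d+1}n)$.

\section{Congruent disks and bottleneck values}
\label{sec:disks}

Efrat, Itai and Katz~\cite{EIK} show that $n$ congruent disks in the
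plane can be preprocessed in $O(n\log n)$ time so that the following
operation takes $O(\log n)$ amortized time: given a point, report and
delete a remaining disk that contains it, or state that there is none.

\begin{corollary}
  \label{cor:disks}
  If the ranges are congruent disks in the plane, a maximum matching for
  real supplies and demands can be computed in $O(n^2\log^2 n)$ time.
\end{corollary}
\begin{proof}
  We use the structure of~\cite{EIK} in place of the compact
  representation, building it anew for each search in
  Lemmas~\ref{lem:stop} and~\ref{lem:search}. To process a point~$p$, we
  report and delete disks containing~$p$ until none is left, and treat
  each as a scanned range. Disks deleted earlier are already marked, so
  the search remains correct. It takes $O(n\log n)$ time. Isolated
  vertices need not be removed, as they do not affect
  Lemmas~\ref{lem:phase} and~\ref{lem:total}. There are $O(n\log n)$
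  searches, and they dominate the running time.
\end{proof}

Let $P$ and $Q$ be sets of at most $n$ points in the plane, with
supplies on~$P$ and demands on~$Q$. Their \emph{bottleneck value} is the
least~$\lambda$ such that the pairs at Euclidean distance at
most~$\lambda$ admit a matching of value
$\min\{\sum_p s_p,\sum_q d_q\}$. It is one of the at most $n^2$
distances between $P$ and~$Q$. We sort these and run a binary search,
applying Corollary~\ref{cor:disks} to the disks of radius~$\lambda$
centered at~$Q$.

\begin{corollary}
  For real supplies and demands, the Euclidean bottleneck value in the
  plane can be computed in $O(n^2\log^3 n)$ time.
\end{corollary}

\section{Matching with integral supplies and demands}
\label{sec:integral}

Nothing in this section is needed for Theorem~\ref{thm:main}. For
integral data, Cabello et al.~\cite[Theorem~5]{CCCK} obtain a running
time of $O(\sigma^{1+\eps}\log\mu)$ with high probability, where
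$\mu=\min\{\sum_p s_p,\sum_r d_r\}$ and $\eps>0$ is any constant. Their
reduction is already short, and we only recall it.

Take a source~$s$, a sink~$t$, and a vertex~$v_i$ for each pair
$(P_i,R_i)$. Add arcs $s\to p$ of capacity $\min\{s_p,\mu\}$, arcs
$r\to t$ of capacity $\min\{d_r,\mu\}$, and arcs $p\to v_i$ and
$v_i\to r$ of capacity~$\mu$ for $p\in P_i$ and $r\in R_i$. A matching
gives an $s$-$t$ flow of the same value, by routing each amount through
a suitable~$v_i$. Conversely, given an $s$-$t$ flow, we repeatedly pair
an incoming with an outgoing arc of positive flow at some~$v_i$, and
move the smaller of the two amounts into the matching. Each step empties
an arc, so after merging repeated pairs by bucket sort we have a
matching of the same value and of size at most~$\sigma$, in $O(\sigma)$
time. The bound now follows from the theorem of Chen et al.~\cite{Chen}:
in a network with $m$ arcs and integral capacities at most~$U$, a
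maximum flow can be found in $m^{1+o(1)}\log U$ time with high
probability.

For unit supplies and demands, Cabello et al.~\cite[Theorem~7]{CCCK}
extract a maximum one-to-one matching by padding the graph, computing a
second flow, and calling a randomized algorithm for doubly stochastic
matrices. These steps can be replaced by the standard rounding along
Euler partitions~\cite{Gabow,Cohen}.

\begin{lemma}
  For unit supplies and demands, a maximum matching of size at
  most~$\sigma$ can be turned into a maximum one-to-one matching in
  $O(\sigma\log\sigma)$ time.
\end{lemma}
\begin{proof}
  Let $\sigma<2^k\le2\sigma$, and round all amounts down to multiples
  of~$2^{-k}$. The value drops by less than~$1$. Then, for
  $h=2^{-k},2^{-k+1},\dots,1/2$, consider the graph of the edges whose
  amount is an odd multiple of~$h$. Partition its edges in linear time
  into closed trails, which have even length, and open trails whose ends
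  are the vertices of odd degree, each occurring once. Along each trail,
  alternately add and subtract~$h$, starting with an addition.

  All amounts become non-negative multiples of~$2h$, and the value does
  not drop. Only the loads of vertices of odd degree change, and they
  change by~$h$. Such a load was an odd multiple of~$h$, and hence at
  most $1-h$. We end with a one-to-one matching whose size is less
  than~$1$ below the fractional optimum, so no one-to-one matching is
  larger.
\end{proof}

\paragraph*{Remark.}
The network above also gives the derivation mentioned in the
introduction. It is bipartite with $P\sqcup R$ as one side, so its
simple residual paths have at most $2N$ arcs. As observed for unbalanced
bipartite networks by Gusfield, Martel and Fern\'andez-Baca~\cite{GMF},
Dinitz' algorithm then needs only $O(N)$ phases, also for real
capacities. With dynamic trees, each phase takes $O(\sigma\log\sigma)$
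time~\cite{ST}. The resulting matching has size $O(\sigma)$.

\section{Conclusions}
\label{sec:conclusions}

We have seen that $O(n\log n)$ searches in the residual graph suffice to
compute a maximum matching with real supplies and demands. The argument
uses no geometry, and applies to any bipartite graph that can be
searched quickly. The logarithmic factor arises because a cluster may
have a critical root at $O(\log n)$ scales. Is there an equally simple
algorithm that needs only $O(n)$ searches?

For rectangles and for congruent disks, the bounds for real data are now
both close to quadratic, while small integers can be handled in
subquadratic time~\cite{CCCK}. Can this be achieved on the real RAM as
well?

\begin{thebibliography}{99}

\bibitem{ACX}
P.~K. Agarwal, H.-C. Chang, and A.~Xiao.
Efficient algorithms for geometric partial matching.
In \emph{Proc.\ 35th Symposium on Computational Geometry}, 2019.

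\bibitem{AFPVX}
P.~K. Agarwal, K.~Fox, D.~Panigrahi, K.~R. Varadarajan, and A.~Xiao.
Faster algorithms for the geometric transportation problem.
In \emph{Proc.\ 33rd Symposium on Computational Geometry}, 2017.
arXiv:1903.08263.

\bibitem{AMO}
R.~K. Ahuja, T.~L. Magnanti, and J.~B. Orlin.
\emph{Network Flows: Theory, Algorithms, and Applications}.
Prentice Hall, 1993.

\bibitem{AOST}
R.~K. Ahuja, J.~B. Orlin, C.~Stein, and R.~E. Tarjan.
Improved algorithms for bipartite network flow.
\emph{SIAM J. Comput.}, 23(5):906--933, 1994.

\bibitem{CCCK}
S.~Cabello, S.-W. Cheng, O.~Cheong, and C.~Knauer.
Geometric matching and bottleneck problems.
In \emph{Proc.\ 40th Symposium on Computational Geometry}, LIPIcs~293,
article~31, 2024. Numbering refers to arXiv:2310.02637.

\bibitem{Chen}
L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg, and
S.~Sachdeva.
Maximum flow and minimum-cost flow in almost-linear time.
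In \emph{Proc.\ 63rd IEEE Symposium on Foundations of Computer Science},
pages 612--623, 2022.

\bibitem{Cohen}
E.~Cohen.
Approximate max-flow on small depth networks.
\emph{SIAM J. Comput.}, 24(3):579--597, 1995.

\bibitem{DOSV}
D.~Dadush, J.~B. Orlin, A.~Sidford, and L.~A. V\'egh.
From incremental transitive cover to strongly polynomial maximum flow.
arXiv:2510.20368, 2025.

\bibitem{EIK}
A.~Efrat, A.~Itai, and M.~J. Katz.
Geometry helps in bottleneck matching and related problems.
\emph{Algorithmica}, 31(1):1--28, 2001.

\bibitem{Gabow}
H.~N. Gabow.
Using Euler partitions to edge color bipartite multigraphs.
\emph{Int. J. Comput. Inf. Sci.}, 5(4):345--355, 1976.

\bibitem{GMF}
D.~Gusfield, C.~Martel, and D.~Fern\'andez-Baca.
Fast algorithms for bipartite network flow.
\emph{SIAM J. Comput.}, 16(2):237--251, 1987.

\bibitem{Orlin}
J.~B. Orlin.
A faster strongly polynomial minimum cost flow algorithm.
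\emph{Oper. Res.}, 41(2):338--350, 1993.

\bibitem{ST}
D.~D. Sleator and R.~E. Tarjan.
A data structure for dynamic trees.
\emph{J. Comput. Syst. Sci.}, 26(3):362--391, 1983.

\end{thebibliography}

\end{document}
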